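\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\title{The constant in the large deviations of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radziwi\l\l\ conjectured that, for $V\sim k\log\log T$, the frequency of $\log|\zeta(1/2+it)|>V$ is asymptotic to the Gaussian tail times the constant of the $2k$-th moment. We prove this on average over $V$ in a window whose length tends to infinity, however slowly. The result is unconditional for $k=1$, assumes RH for $k=2$, and assumes RH and the Hughes--Young conjecture for larger integers. We also show, in the random matrix setting, that for $k\geq2$ twisted moments of any fixed order and length can neither remove the average nor reach non-integral $k$.
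\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $t$ be uniformly distributed in $[T,2T]$, write $\mathbb P$ and $\E$ for probability and expectation, and put $\ell=\log T$, $L=\log\log T$. By Selberg's central limit theorem \cite{Se}, $Y=\log|\zeta(1/2+it)|$ is close in law to a centred Gaussian of variance $L/2$. In other words, the ratio
\begin{equation}\label{ratio}
\mathcal R(V)=\frac{\mathbb P(Y>V)}{\mathcal G_L(V)},\qquad\text{where}\quad \mathcal G_L(V)=\int_V^\infty e^{-x^2/L}\frac{dx}{\sqrt{\pi L}},
\end{equation}
tends to $1$ for $V=O(\sqrt L)$. Further into the tail, Radziwi\l\l\ \cite[Conjecture 2]{Ra} predicted that
\begin{equation}\label{radz}
\mathcal R(V)\longrightarrow c_k\qquad\text{when } V\sim kL .
\end{equation}
Here $c_k$ is the constant in the Keating--Snaith conjecture $\E|\zeta(1/2+it)|^{2k}\sim c_k\ell^{k^2}$ of \cite{KS}; thus $c_0=c_1=1$ and $c_2=1/(2\pi^2)$. Numerical evidence is given in \cite{AABHR}.

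Hagen and Heap \cite{HH} recently settled the case $k=0$, that is, $0\le V=o(L)$. For $k>0$ the known results concern the order of magnitude. The bound $\mathcal R(V)\ll_k1$ is due to Arguin and Bailey \cite{AB} for $k<2$, and to Arguin, Bailey and Roberts \cite{ABRo} for all $k$ under the Riemann Hypothesis (RH). For lower bounds see \cite{AB2,AC}.

Fazzari \cite{F1,F2} proposed to study large values through the measure $|\zeta(1/2+it)|^{2k}dt$, with $k\in\mathbb N$. Assuming RH and a formula for twisted moments, he showed that under this measure $Y$ is asymptotically Gaussian with mean $kL$ and variance $L/2$. This describes $Y$ on the scale $\sqrt L$ and within $O(\sqrt L)$ of $kL$, whereas \eqref{radz} is a statement on the scale $1$ about every $V\sim kL$. We cover the whole range $V\sim kL$, on every scale that tends to infinity.

\begin{cor}\label{cor}
Let $H\to\infty$ with $H=o(L)$. If $V\sim L$, then unconditionally
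$$\frac1H\int_V^{V+H}\mathcal R(v)\,dv\longrightarrow 1.$$
If $V\sim2L$ and RH holds, the same average tends to $1/(2\pi^2)$.
\end{cor}

For larger $k$ we need the hypothesis used in \cite{F2}. Given $\alpha,\beta\in\mathbb C^k$, put
$$\zeta_{\alpha,\beta}(t)=\prod_{j=1}^k\zeta(1/2+\alpha_j+it)\zeta(1/2+\beta_j-it),$$
and let $Z_{\alpha,\beta}(a,b)$ be the value at $s=0$ of the meromorphic continuation of
$$\sum_{am_1\cdots m_k=bn_1\cdots n_k}\ \prod_{j=1}^k m_j^{-1/2-\alpha_j-s}n_j^{-1/2-\beta_j-s}.$$
Let $\mathcal S$ and $\mathcal T$ be sets of entries of $\alpha$ and of $\beta$ of the same size. We write $(\alpha_{\mathcal S},\beta_{\mathcal T})$ for the shifts obtained by exchanging $\mathcal S$ with $\mathcal T$ and changing their signs, and $\Sigma(\mathcal S,\mathcal T)$ for the sum of all their elements.

\begin{conj}[Hughes--Young \cite{HY}]\label{HY}
There is $\eta=\eta(k)\in(0,1/2)$ such that, uniformly for $a,b\leq T^\eta$ and $\alpha_j,\beta_j\ll1/\ell$,
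$$\E\big[(a/b)^{-it}\zeta_{\alpha,\beta}(t)\big]=\sum_{|\mathcal S|=|\mathcal T|}\E\big[(t/2\pi)^{-\Sigma(\mathcal S,\mathcal T)}\big]Z_{\alpha_{\mathcal S},\beta_{\mathcal T}}(a,b)+O(T^{-\eta}).$$
\end{conj}

This form follows from \cite[Conjecture 1]{F2} on taking one-term polynomials and moving the contour. It is known for $k=1$ (see \cite{BCH,BCR} and the discussion in \cite{F2}) and for $k=2$ (see \cite{HY,BBLR}). Hence Corollary \ref{cor} is contained in our main theorem.

\begin{thm}\label{main}
Let $k\geq1$ be an integer. Assume Conjecture \ref{HY} for $k$, and assume either RH or Conjecture \ref{HY} for $k+1$. If $V\sim kL$, $H\to\infty$ and $H=o(L)$, then
$$\frac1H\int_V^{V+H}\mathcal R(v)\,dv\longrightarrow c_k .$$
\end{thm}

So every such window contains a point $v$ with $\mathcal R(v)=c_k+o(1)$, and no constant other than $c_k$ is possible in \eqref{radz}. We deduce Theorem \ref{main} from a local limit theorem in which the exponent of the weight may move.

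\begin{thm}\label{llt}
Make the assumptions of Theorem \ref{main}. Let $\kappa=\kappa(T)$ be real with $\kappa\to k$, and let $I=I(T)$ be a bounded interval with $|I|\to\infty$. Then
$$\frac{\sqrt{\pi L}}{\ell^{\kappa^2}}\,\E\big[|\zeta(1/2+it)|^{2\kappa}\one_{Y\in I}\big]=c_k\int_Ie^{-(x-\kappa L)^2/L}dx+o(|I|).$$
Moreover $\E|\zeta(1/2+it)|^{2\kappa}\sim c_k\ell^{\kappa^2}$.
\end{thm}

The case $\kappa=1$, $|I|\asymp\sqrt L$ gives the theorem of \cite{F1} without RH. Some recent preprints, such as \cite{Ji}, refer to a proof of RH. We have not examined it, and we keep RH as a hypothesis.

We do not prove \eqref{radz} for a prescribed $V$, or for non-integral $k$. Our last theorem shows that, in the random matrix setting and for $k\ge2$, neither statement follows from twisted moments. Let $\mu_N$ be the Haar measure on $U(N)$, let $Z(\theta)=\det(I-Ue^{-i\theta})$ and $Z=Z(0)$, and let $N$ play the role of $\ell$. For $\mu_N$ the analogue of \eqref{radz} is known \cite{FMN}. Call a probability measure $\nu$ on $U(N)$ a \emph{$B$-imitation} of $\mu_N$ if
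\begin{itemize}
\item it is invariant under conjugation and under the rotations $U\mapsto e^{ix}U$;
\item its density with respect to $\mu_N$ lies between $1/2$ and $3/2$;
\item it agrees with $\mu_N$ on all symmetric trigonometric polynomials of degree at most $BN$ in each eigenangle.
\end{itemize}
Such a measure satisfies the analogue of RH. It also has exactly the Haar shifted moments of every even order up to $2N$, twisted by any product of traces of total degree at most $(B-1)N$. These twists correspond to Dirichlet polynomials of length $T^{B-1}$.

\begin{thm}\label{rmt}
Let $\kappa\geq2$ and $B\geq1$ be real. There is $c>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item[(i)] There are $V=\kappa\log N+O(\sqrt{\log N})$ and a $B$-imitation $\nu$ with
$$\nu(\log|Z|>V)\geq\mu_N(\log|Z|>V)+c\,\mathcal G_{\log N}(V).$$
\item[(ii)] If $\kappa\notin\mathbb N$, there is a $B$-imitation $\nu$ with
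$$\int|Z|^{2\kappa}d\nu\geq(1+c)\int|Z|^{2\kappa}d\mu_N,\qquad \int_{|Z|\leq N^\kappa}|Z|^{2\kappa}d\nu\leq\Big(\frac12-c\Big)\int|Z|^{2\kappa}d\nu .$$
\end{enumerate}
\end{thm}

In case (ii), both the Keating--Snaith formula and the weighted central limit theorem fail. The closest earlier construction is the alternative ensemble of Tao \cite{Tao} and Lagarias and Rodgers \cite{LR}, whose integral moments were shown to match the Haar ones by Rodgers and Vallabhaneni \cite{RV}. Our construction instead changes the law of single eigenvalues near a large value of $Z$.

\section{Proof of Theorems \ref{main} and \ref{llt}}

We split the primes into blocks as in \cite{So,Ha}, and compare $Y$ with a prime sum through neighbouring moments as in \cite{HRS}. We localize the prime sum with band-limited functions, following \cite{ABR} and especially \cite{HH}. Below, $\zeta$ stands for $\zeta(1/2+it)$, and constants may depend on $k$ and $\eta$.

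We first put Conjecture \ref{HY} in probabilistic form. Let $\omega_p$ be independent and uniform on the unit circle, with expectation $\EE$, and extend $\omega$ completely multiplicatively. A finite sum $F=\sum f(a,b)\omega(a)\overline{\omega(b)}$ is also a function of $t$, through $\omega_p=p^{-it}$. We call $F$ \emph{short} if $a,b\leq T^{\eta/2}$ throughout and $\sum|f(a,b)|\ll T^{\eta/2}$. A \emph{density of order $m$} is a product $\rho=\prod_{p\leq T}\rho_p(\omega_p)$ of complex functions satisfying
\begin{equation}\label{dens}
\begin{gathered}
\rho_p=1+\frac{a_p\omega_p+b_p\overline{\omega_p}}{\sqrt p}+O\Big(\frac1p\Big),\qquad a_p,b_p\ll1,\\
\sum_{p\leq T}\Big(\frac{|a_p+b_p-2m|}{p}+|\EE\rho_p-1|\Big)\ll1 .
\end{gathered}
\end{equation}
It is \emph{normalized} if $\EE\rho_p=1$ for all $p$.

Conjecture \ref{HY} for $m$ implies that, for all short $F$,
\begin{equation}\label{model}
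\E\big[|\zeta|^{2m}F\big]=\ell^{m^2}\int\EE[\rho F]\,d\mathfrak m(\rho)+O(T^{-\eta/2}),
\end{equation}
where $\mathfrak m$ is a complex measure on normalized densities of order $m$, with total variation $O(1)$ and total mass $c_m+o(1)$. To see this, write $|\zeta|^{2m}$ as the average of $\zeta_{\alpha,\beta}(t)$ over the circles $|\alpha_j|=j/\ell$, $|\beta_j|=(m+j)/\ell$. The moduli of the shifts differ by at least $1/\ell$, and this remains true after any exchange. For such shifts,
$$Z_{\alpha,\beta}(1,1)\ll\prod_{j,l}|\zeta(1+\alpha_j+\beta_l)|\ll\ell^{m^2}.$$
Comparing Euler factors gives $Z_{\alpha,\beta}(a,b)=Z_{\alpha,\beta}(1,1)\,\EE[\rho\,\omega(a)\overline{\omega(b)}]$, where
$$\rho_p=\frac{\zeta_p}{\EE\zeta_p},\qquad \zeta_p=\prod_{j=1}^m(1-\omega_pp^{-1/2-\alpha_j})^{-1}(1-\overline{\omega_p}p^{-1/2-\beta_j})^{-1}.$$
The denominator is $1+O(1/p)$, and for fixed $p$ it tends to a positive limit. Also $a_p+b_p=\sum_j(p^{-\alpha_j}+p^{-\beta_j})=2m+O(\ell^{-1}\log p)$, so \eqref{dens} holds. The total mass is found by taking $F=1$, since the untwisted main term is asymptotic to $c_m\ell^{m^2}$ by \cite{CFKRS}. For $m=0$, direct integration gives \eqref{model} with $\rho=1$.

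Fix a large even integer $A$, and let $T$ be large in terms of $A$. Dependence on $A$ is always displayed in $O$ and $\ll$, while $o(\cdot)$ refers to fixed $A$. Let $J$ be least with $2^{J-1}A\geq L^2$. Put $X_0=1$ and, for $1\le j\le J$,
$$K_j=2^{J-j}A,\qquad X_j=T^{1/K_j^2},\qquad S_j=\Re\sum_{X_{j-1}<p\leq X_j}\frac{\omega_p}{\sqrt p},$$
$$P_j=S_1+\dots+S_j,\qquad G_j=\{t:\ |S_h|\leq K_h\text{ for all }h\leq j\}.$$
Then $L^2\leq K_1<2L^2$. If $\sigma_j$ is the sum of $1/p$ over the $j$-th block, we have $\sigma_j\leq2$ for $j\geq2$ and
\begin{equation}\label{mertens}
\sigma_1+\dots+\sigma_j=L-2\log K_j+O(1).
\end{equation}
The even moments of $\Re\omega_p$ are at most those of a Gaussian of the same variance, so
\begin{equation}\label{subg}
\EE S_j^{2n}\leq(n\sigma_j/2)^n .
\end{equation}

The first step is to approximate a localized exponential of $P_j$ by polynomials, with an error that is itself localized. Let $\mathcal B$ be the cone of non-negative integrable functions of the form $\phi(x)=\int_{-1}^1\widehat\phi(u)e^{iux}du$. Note that $|\widehat\phi|\leq\|\phi\|_1$.

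\begin{prop}\label{sandwich}
Let $|\lambda|\leq2k+1$ and $z=\lambda+iu$. There is $C_1=C_1(k)$ such that, with
$$R_h=\Big(\frac{C_1S_h}{K_h}\Big)^{K_h}e^{-|u|},\qquad M_h=\sum_{r<K_h}\frac{(zS_h)^r}{r!}+R_h,$$
we have, for every $\phi\in\mathcal B$, $j\leq J$ and $t$,
$$0\leq\int\widehat\phi(u)\prod_{h\leq j}M_h\,du-\one_{G_j}e^{\lambda P_j}\phi(P_j)\leq2\sum_{h\leq j}\int\widehat\phi(u)R_h\prod_{\substack{l\leq j\\ l\neq h}}M_l\,du .$$
\end{prop}

\begin{proof}
Let $\phi^*$ be the convolution of $\phi$ with $1/(\pi(1+x^2))$. This multiplies $\widehat\phi$ by $e^{-|u|}$, and $\phi^*(x+y)\leq e^{|y|}\phi^*(x)$. Fix a Schwartz function $\psi$, with compactly supported Fourier transform, such that $\phi=\phi*\psi$ for all $\phi\in\mathcal B$. Two integrations by parts on the Fourier side give $|(\lambda+\partial)^r\psi(x)|\leq C^{r+1}/(1+x^2)$. Since $\phi\geq0$, the function $f(x)=e^{\lambda x}\phi(x)$ therefore satisfies, with a larger $C$,
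$$|f^{(r)}(x+y)|\leq C^{r+1}e^{C|y|}e^{\lambda x}\phi^*(x).$$
It follows that, for even $K\ge2$ and all real $x,y$,
\begin{equation}\label{taylor}
\Big|\one_{|y|\leq K}e^{\lambda y}\phi(x+y)-\sum_{r<K}\frac{y^r}{r!}(\lambda+\partial)^r\phi(x)\Big|\leq\Big(\frac{C_1y}K\Big)^K\phi^*(x).
\end{equation}
For $|y|\leq K$ this is Taylor's theorem. For $|y|>K$ we bound the sum termwise, using $|y|^r\leq(y/K)^KK^r$.

Let $\mathsf M_h$ and $\mathsf R_h$ be the Fourier multipliers with symbols $M_h$ and $R_h$, and let $\mathsf U_h\phi(x)=\one_{|S_h|\leq K_h}e^{\lambda S_h}\phi(x+S_h)$. These operators commute. Write $\mathsf X\leq\mathsf Y$ if $\mathsf Y-\mathsf X$ maps $\mathcal B$ into itself. By \eqref{taylor}, $0\leq\mathsf U_h\leq\mathsf M_h\leq\mathsf U_h+2\mathsf R_h$. Telescoping, as in the Brun--Hooley sieve \cite{FH}, we obtain
$$0\leq\prod_{h\le j}\mathsf M_h-\prod_{h\le j}\mathsf U_h\leq2\sum_{h\le j}\mathsf R_h\prod_{l\neq h}\mathsf M_l .$$
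Apply this to $\phi$ and evaluate at $x=0$.
\end{proof}

The second step is to find the weighted distribution of $P_j$. From now on $|\kappa-k|\leq1/2$, and we put
$$\Xi=\frac{\ell^{\kappa^2}}{\sqrt{\pi L}},\qquad \nu_j^{(m)}(E)=\Xi^{-1}\,\E\big[|\zeta|^{2m}e^{2(\kappa-m)P_j}\one_{G_j\cap E}\big].$$

\begin{prop}\label{primes}
Let $m\in\{0,k,k+1\}$ be such that \eqref{model} holds. There is $c_0'>0$ such that, uniformly for $j\le J$ and intervals $\Delta$ of length $1$, the following hold.
\begin{enumerate}
\item[(i)] $\nu_j^{(m)}(P_j\in\Delta)\ll K_j^{O(1)}$.
\item[(ii)] If $j<J$, then $\nu_j^{(m)}(P_j\in\Delta,\ |S_{j+1}|>K_{j+1})\ll e^{-c_0'K_j^2}$.
\item[(iii)] Let $h\leq j$ and
$$D=\Re\sum_{p\leq X_h}\frac{d_p\omega_p}{\sqrt p}+\Re\sum_{p^2\leq X_h}\frac{d_p'\omega_p^2}{p},$$
with real coefficients satisfying $|d_p|\leq2\log p/\log X_h$ and $|d_p'|\leq1$. Then $\nu_j^{(m)}(P_j\in\Delta,\ D\geq K_h^2)\ll e^{-c_0'K_h^2}$.
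\item[(iv)] If $m=k$, $\kappa\to k$ and $|I|\to\infty$, then
$$\nu_J^{(k)}(P_J\in I)=c_k\int_Ie^{-(x-\kappa L)^2/L}dx+O(e^{-A/2}|I|)+o(|I|).$$
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition \ref{sandwich} with $\lambda=2(\kappa-m)$. Put $n_h=2\lceil\eta K_h^2/40\rceil$, so that $n_h\leq\eta K_h^2/16$. We shall integrate the products in that proposition, possibly multiplied by $S_{j+1}^{n_{j+1}}$ or by $D^{n_h}$. They involve only $a,b\leq T^{2/A+\eta/16}\leq T^{\eta/4}$, and the moduli of their coefficients sum to at most the square of this bound. They are therefore short, and by \eqref{model} it suffices to compute their expectations against a density $\rho$ of order $m$.

Let $\rho^{(h)}$ be the product of the $\rho_p$ over the $h$-th block. We have
$$|M_h-e^{zS_h}|+R_h\ll(CS_h/K_h)^{K_h}e^{C|S_h|},$$
and \eqref{dens} gives $\EE[|\rho^{(h)}|^2e^{2C|S_h|}]\ll e^{O(\sigma_h)}$. By Cauchy--Schwarz and \eqref{subg},
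\begin{equation}\label{trunc}
\EE\Big[|\rho^{(h)}|\big(|M_h-e^{zS_h}|+R_h\big)\Big]\ll e^{O(\sigma_h)}\Big(\frac{C^2\sigma_h}{K_h}\Big)^{K_h/2}\ll e^{-K_h},
\end{equation}
because $K_h/\sigma_h\ge A/2$. For a single prime, \eqref{dens} gives
$$\EE\big[\rho_pe^{z\Re\omega_p/\sqrt p}\big]=\EE\rho_p+\frac{z(a_p+b_p)}{2p}+\frac{z^2}{4p}+O\Big(\frac{|z|}{p^{3/2}}\Big)=e^{q(z)/p}(1+x_p),$$
where $q(z)=mz+z^2/4$. Here $\sum_p|x_p|\ll1$, and $\sum_p|x_p|\ll|z|$ if $\rho$ is normalized. Combining this with \eqref{trunc}, we find
\begin{equation}\label{block}
\begin{split}
\EE[\rho^{(h)}M_h]&=e^{q(z)\sigma_h}\Big(\prod_{X_{h-1}<p\leq X_h}(1+x_p)+O(e^{-K_h/2})\Big),\\
\EE[\rho^{(h)}R_h]&\ll|e^{q(z)\sigma_h}|\,e^{-K_h/2}.
\end{split}
\end{equation}
Moreover
\begin{equation}\label{gauss}
\ell^{m^2}e^{q(z)L}=\ell^{\kappa^2}e^{iu\kappa L-u^2L/4}.
\end{equation}
Let $F=\int\widehat\phi\prod_{h\leq j}M_h\,du$. The blocks are independent, so \eqref{mertens}, \eqref{block} and \eqref{gauss} give, after integration over $u$,
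\begin{equation}\label{upper}
\ell^{m^2}\EE[\rho F]\ll K_j^{O(1)}\|\phi\|_1\,\Xi .
\end{equation}

Fix a strictly positive Schwartz function $\phi_0\in\mathcal B$ of integral $1$, and take for $\phi$ a translate of $\phi_0$ with $\one_\Delta\ll\phi$. Then $F\geq0$, and (i) follows from \eqref{upper}.

For (ii), multiply $F$ by $(S_{j+1}/K_{j+1})^n$ with $n=n_{j+1}$. By independence, Cauchy--Schwarz and \eqref{subg}, the bound \eqref{upper} gains a factor $O((\sqrt n/K_{j+1})^n)=O(4^{-n})$.

For (iii), multiply $F$ by $(D/K_h^2)^n$ with $n=n_h$. Since $\sum_p|d_p|/p\ll1$, the function $\rho e^{wD}$ is again a density of order $m$, uniformly for $|w|=1$. Indeed $a_p$ and $b_p$ change by $wd_p/2$, and $\EE\rho_p$ changes by $O(|d_p|/p+p^{-3/2})$. We apply \eqref{upper} to it and use
$$\EE[\rho FD^n]=\frac{n!}{2\pi i}\oint_{|w|=1}\EE[\rho e^{wD}F]\frac{dw}{w^{n+1}}.$$
The gain is $n!K_h^{-2n}\leq16^{-n}$, which proves (iii) because $K_j\leq K_h$.

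For (iv), take $j=J$ and $\phi=\one_I*\phi_0$, so that $\|\phi\|_1=|I|$. For normalized $\rho$, \eqref{mertens} and \eqref{block} give
$$\EE\Big[\rho\prod_{h\leq J}M_h\Big]=e^{q(z)L}\big(1+O(e^{-A/2})+O_A(|z|)\big).$$
The terms on the right in Proposition \ref{sandwich} contribute errors of the same shape. By \eqref{gauss} and Fourier inversion,
$$\int\phi(P_J)\,d\nu_J^{(k)}=(c_k+o(1))\int\phi(x)e^{-(x-\kappa L)^2/L}dx+O(e^{-A/2}|I|)+O_A\big((|\lambda|+L^{-1/2})|I|\big).$$
Finally $\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|\phi-\one_I|\ll1$. By (i), replacing $\phi$ by $\one_I$ on both sides costs $O_A(1)$.
\end{proof}

The third step shows that $Y$ stays near the prime sum, even when the latter is confined to a unit interval. Write $\nu_j=\nu_j^{(k)}$, and partition $[T,2T]$ into the sets $B_0=G_1^c$, $B_j=G_j\setminus G_{j+1}$ for $1\le j<J$, and $B_J=G_J$. Under either of the assumptions of Theorem \ref{main} we have
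\begin{equation}\label{crude}
\E|\zeta|^{2k+2}\ll\ell^{O(1)};
\end{equation}
on RH this is due to Soundararajan \cite{So}.

\begin{prop}\label{tails}
Make the assumptions of Theorem \ref{main}. There is $c>0$, independent of $A$, such that for $1\le j\le J$, $r\geq0$ and every interval $\Delta$ of length $1$,
$$\nu_j\big(B_j,\ P_j\in\Delta,\ |Y-P_j|\geq r\big)\ll w_je^{-cr},$$
where $w_j=e^{-cK_j^2}$ for $j<J$ and $w_J=O_A(1)$.
\end{prop}

\begin{proof}
For $r<3K_j^2$ this follows from parts (i) and (ii) of Proposition \ref{primes}. For $r\geq3K_j^2$ it is enough to prove that
\begin{equation}\label{goal}
\nu_j(P_j\in\Delta,\ |Y-P_j|\geq r)\ll e^{-c'r}
\end{equation}
for some $c'>0$. If $Y-P_j\leq-r$, then $|\zeta|^{2k}\leq e^{-2kr}e^{2kP_j}$, and we apply part (i) with $m=0$. If $Y-P_j\geq r$, then $|\zeta|^{2k}\leq e^{-2r}|\zeta|^{2k+2}e^{-2P_j}$. When Conjecture \ref{HY} holds for $k+1$, part (i) with $m=k+1$ completes the proof.

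It remains to treat $Y-P_j\geq r$ under RH. Suppose first that $r\geq12K_1^2$. On $G_j$ we have $|P_j|\leq2K_1$, so $Y\geq r/2$. The measure in question is then at most $e^{O(K_1)}e^{-r}\E|\zeta|^{2k+2}\ll e^{-r/2}$.

Otherwise choose $h\leq j$ with $3K_h^2\leq r<12K_h^2$. The main proposition of \cite{So} states that on RH, for $2\leq x\leq T^2$,
$$Y\leq\Re\sum_{2\le n\leq x}\frac{\Lambda(n)}{n^{1/2+1/\log x+it}\log n}\,\frac{\log(x/n)}{\log x}+\frac{\log T}{\log x}+O(1).$$
With $x=X_h$ this reads $Y\leq P_h+D+K_h^2+O(1)$, where $D$ is as in part (iii); cubes and higher powers of primes contribute $O(1)$. On $G_j$ we have $|P_j-P_h|\leq K_h$. Hence $Y-P_j\geq r$ forces $D\geq K_h^2$, and part (iii) gives \eqref{goal}.
\end{proof}

\subsection*{Proof of Theorem \ref{llt}}
Put $\nu(E)=\Xi^{-1}\E[|\zeta|^{2\kappa}\one_E]$ and $\lambda=2(\kappa-k)$. We may assume $|\lambda|\leq c/2$. On $G_j$ we have $d\nu=e^{\lambda(Y-P_j)}d\nu_j$. Splitting according to the integer part of $Y-P_j$ and applying Proposition \ref{tails}, we get
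$$\nu(B_j,\ Y\in\Delta)\ll w_j\sum_{r\geq0}e^{-cr/2}\ll w_j\qquad(1\le j\le J)$$
for every unit interval $\Delta$. By \eqref{model} with $m=0$ and \eqref{subg}, we have $\mathbb P(B_0)\leq\E(S_1/K_1)^{K_1}\ll e^{-L^2}$. H\"older's inequality and \eqref{crude} then give $\nu(B_0)=o(1)$. Summing over $j$, we obtain
\begin{equation}\label{unit}
\nu(Y\in\Delta)\ll1,\qquad \nu(G_J^c,\ Y\in I)\ll e^{-cA^2}|I|+o(1).
\end{equation}
For the first bound we have fixed one admissible value of $A$.

Next, $|\nu(G_J,\ Y\in I)-\nu_J(P_J\in I)|$ is at most
$$\int e^{\lambda(Y-P_J)}|\one_I(Y)-\one_I(P_J)|\,d\nu_J+\int|e^{\lambda(Y-P_J)}-1|\,\one_I(P_J)\,d\nu_J .$$
If $r\leq|Y-P_J|<r+1$, the first integrand vanishes unless $P_J$ is within $r+1$ of an endpoint of $I$. By Proposition \ref{tails}, the first integral is $\ll_A\sum_r(r+1)e^{-cr/2}\ll_A1$, and the second is $\ll_A|\lambda||I|$. Both are $o(|I|)$. We combine this with \eqref{unit} and Proposition \ref{primes}(iv), and let first $T$ and then $A$ tend to infinity. This proves the first assertion.

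The first bound in \eqref{unit} also holds with $\kappa\pm L^{-1/2}$ in place of $\kappa$. Changing the weight back, we obtain
$$\nu(y\le Y\le y+1)\ll e^{-2|y-\kappa L|/\sqrt L}.$$
Thus the set where $|Y-\kappa L|>R\sqrt L$ has $\nu$-measure $O(e^{-2R}\sqrt L)$. We apply the first assertion to the complementary interval and let $R\to\infty$. The total mass of $\nu$ is therefore asymptotic to $c_k\sqrt{\pi L}$, which is the second assertion. \qed

\subsection*{Proof of Theorem \ref{main}}
By subdividing the window we may assume $H\leq L^{1/4}$. Take $\kappa=V/L$ and $I=[V,V+H]$. Uniformly for $v\in I$,
$$\mathcal G_L(v)\sim\frac{L}{2v}\frac{e^{-v^2/L}}{\sqrt{\pi L}}\sim\frac{\Xi\,e^{-2\kappa v}}{2\kappa},\qquad \mathbb P(Y>v)=\Xi\int_{Y>v}e^{-2\kappa Y}d\nu .$$
Hence
$$\int_I\mathcal R(v)\,dv\sim\int\Theta(Y)\,d\nu,\qquad\text{where}\quad \Theta(y)=2\kappa\int_I\one_{v<y}\,e^{-2\kappa(y-v)}dv .$$
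We have $|\Theta(y)-\one_I(y)|\leq e^{-2\kappa\dist(y,\partial I)}$. By \eqref{unit}, the integral of $\Theta(Y)$ is $\nu(Y\in I)+O(1)$, and by Theorem \ref{llt} this is $c_kH+o(H)$. \qed

\section{Proof of Theorem \ref{rmt}}

We regard $\mu_N$ as a measure on the eigenangles $(\theta_1,\dots,\theta_N)$. Constants may depend on $\kappa$ and $B$. For $\xi=(\xi_1,\dots,\xi_{N-1})\in(-\pi,\pi]^{N-1}$ put
$$Q(\theta)=\prod_{j<N}(1-e^{i(\xi_j-\theta)}),\qquad f(y)=\frac{Q(y/N)}{Q(0)},\qquad y_j=N\xi_j,$$
and write $\langle y\rangle=1+\dist(y,2\pi N\mathbb Z)$. Weyl's formula gives
\begin{equation}\label{weyl}
d\mu_N(\xi,\theta)=\frac1N|Q(\theta)|^2\frac{d\theta}{2\pi}\,d\mu_{N-1}(\xi).
\end{equation}
Let $\widetilde\mu$ be the probability measure proportional to $|Q(0)|^{2\kappa+2}d\mu_{N-1}$. The formula of Keating and Snaith \cite{KS} says that $N^{-s^2}\int|Z|^{2s}d\mu_N$ tends to a continuous positive function, locally uniformly for $s\geq0$. So the normalizing factor of $\widetilde\mu$ is $\asymp N^{(\kappa+1)^2}$. Taking moment generating functions, we also see that $\log|Z|$ is asymptotically Gaussian, with mean $s\log N$ and variance $\frac12\log N$, under the weight $|Z|^{2s}$ for any $s>0$ (compare \cite[Theorem 3]{F2}).

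\begin{prop}\label{good}
For a suitable constant $C_0\geq1$, let $\mathcal A_1$ be the set of $\xi$ such that
\begin{gather}
|f(y)|\leq C_0\langle y\rangle^{-7/5}\quad(y\in\mathbb R),\label{g1}\\
\sum_j\langle y_j\rangle^{-2}\leq C_0,\qquad |y_j-y_l|\geq C_0^{-1}\langle y_j\rangle^{-2}\quad(j\neq l),\label{g2}\\
\sqrt{\log N}\leq\log|Q(0)|-(\kappa+1)\log N\leq2\sqrt{\log N}.\label{g3}
\end{gather}
Then $\widetilde\mu(\mathcal A_1)\gg1$.
\end{prop}

\begin{proof}
The probability of \eqref{g3} tends to a positive limit. It therefore suffices to show that \eqref{g1} and \eqref{g2} fail with probability $O(1/C_0)$.

Under $|Z|^{2s}d\mu_n$ the eigenangles form a determinantal process with one-point function $|1-e^{i\theta}|^{2s}\mathcal K_{n,s}(\theta)$, where $1/\mathcal K_{n,s}$ is the Christoffel function of the weight $|1-e^{i\theta}|^{2s}$. This weight is doubling, so $\mathcal K_{n,s}(\theta)\asymp n(|\theta|+1/n)^{-2s}$ for $|\theta|\leq\pi$; see \cite{MT}. With $s=\kappa+1$ we find that the one-point function of the $y_j$ under $\widetilde\mu$ is $O(1)$. The two-point function is at most the product of the one-point functions. Markov's inequality now deals with both conditions in \eqref{g2}.

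By \eqref{weyl}, $\mathcal K_{N,\kappa}(\theta)$ is proportional to $\int|Q(0)|^{2\kappa}|Q(\theta)|^2d\mu_{N-1}$. Therefore
$$\int|f(y)|^2d\widetilde\mu=\frac{\mathcal K_{N,\kappa}(y/N)}{\mathcal K_{N,\kappa}(0)}\ll\langle y\rangle^{-2\kappa}\le\langle y\rangle^{-4},$$
and $\int_{-\pi N}^{\pi N}\langle y\rangle^{14/5}|f(y)|^2dy$ has mean $O(1)$. The spectrum of $f$ lies in $[-1,1]$, so $f=f*\psi$ for a fixed Schwartz function $\psi$. By Cauchy--Schwarz, $\sup_y\langle y\rangle^{14/5}|f(y)|^2$ is at most a constant times the last integral. Markov's inequality deals with \eqref{g1}.
\end{proof}

Let $\xi\in\mathcal A_1$, and add the eigenangle $y/N$. With $d(y,s)=N|1-e^{i(y-s)/N}|\leq\langle y\rangle\langle s\rangle$, we have
\begin{equation}\label{Zup}
|Z(s/N)|=\frac{|Q(0)|}N\,d(y,s)|f(s)|\leq C_0\frac{|Q(0)|}N\langle y\rangle\langle s\rangle^{-2/5}.
\end{equation}
Since $f(0)=1$ and $|f|\leq C_0$, Bernstein's inequality gives
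\begin{equation}\label{Zlow}
|Z(s/N)|\geq\frac{|Q(0)|}{2N}\,d(y,s)\qquad\text{for }|s|\leq\frac1{2C_0}.
\end{equation}

The next proposition constructs the imitations. In it, all data are measurable and symmetric in the coordinates of $\xi$. A \emph{limit} of the functions $h_\xi$ means a limit in tempered distributions along a sequence with $N\to\infty$ and $\xi\in\mathcal A$, where $h_\xi$ is extended by zero.

\begin{prop}\label{perturb}
For each $N$ let $\mathcal A\subset\mathcal A_1$. For $\xi\in\mathcal A$ let $h_\xi$ be a real function on $[-\pi N,\pi N]$ with $h_\xi(y)\ll\langle y\rangle^{O(1)}$. Suppose that no limit of the $h_\xi$ is the restriction of an entire function. Then for large $N$ there are real functions $b_\xi$ and a $B$-imitation $\nu$ such that
$$b_\xi(y)\ll_n\langle y\rangle^{-n}\ \text{ for every }n,\qquad \int_{-\pi N}^{\pi N}b_\xi h_\xi\,dy\gg1,$$
and such that, for every bounded, symmetric and rotation invariant $g$,
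\begin{equation}\label{effect}
\int g\,d\nu-\int g\,d\mu_N=\int_{\mathcal A}|Q(0)|^2\int_{-\pi N}^{\pi N}b_\xi(y)|f(y)|^2g(\xi,y/N)\,dy\,d\mu_{N-1}(\xi).
\end{equation}
\end{prop}

\begin{proof}
Let $\beta_1,\beta_2,\dots$ be dense in the space of real Schwartz functions $\beta$ with $\int\beta(y)e^{-iuy}dy=0$ for $|u|\le B+1$. We claim that for some $n$ we have $\max_{l\leq n}\int\beta_lh_\xi\geq1/n$ for all $N\geq n$ and all $\xi\in\mathcal A$. Otherwise, by weak compactness, some limit $h$ would satisfy $\int\beta_lh\leq0$ for all $l$. It would then annihilate the whole space, so its Fourier transform would have compact support. This would make $h$ entire, contrary to our assumption.

For $\xi\in\mathcal A$, take the first $l$ with $\int\beta_lh_\xi\geq1/n$ and put
$$b_\xi(y)=\varepsilon\sum_{r\in\mathbb Z}\beta_l(y+2\pi Nr),$$
where $\varepsilon>0$ is a small constant. Only finitely many $\beta_l$ occur, so $b_\xi$ has the two stated properties for large $N$. Put $b_\xi=0$ for $\xi\notin\mathcal A$. Let $\theta^{(j)}-x$ be the configuration obtained by deleting $\theta_j$ and rotating by $-x$, and define
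$$d\nu=(1+\Psi)\,d\mu_N,\qquad \Psi=N\sum_{j=1}^N\int_0^{2\pi}b_{\theta^{(j)}-x}\big(N(\theta_j-x)\big)\,dx .$$
The function $\Psi$ is symmetric and rotation invariant, and \eqref{effect} follows from \eqref{weyl}.

As a function of $\theta_j$, the $j$-th term of $\Psi$ has no Fourier coefficients of order at most $(B+1)N$. The density of $\mu_N$ has degree $N-1$ in $\theta_j$. Hence $\int p\Psi\,d\mu_N=0$ for every trigonometric polynomial $p$ of degree at most $BN$ in each variable. In particular $\nu$ has mass $1$.

It remains to bound $\Psi$. Let $x^*$ be a point where $|Z(\theta)|$ is largest. Suppose that $\theta^{(j)}-x\in\mathcal A$, let $Q$ belong to this configuration, and put $y=N(\theta_j-x)$. There is $|s|\leq1/(2C_0)$ with $d(y,s)\gg\langle y\rangle$, so \eqref{Zlow} gives $|Z(x^*)|\gg|Q(0)|\langle y\rangle/N$. Comparing this with \eqref{Zup}, we find $\langle N(x^*-x)\rangle\ll1$. Thus all the $x$ that contribute to $\Psi$ lie in one arc of length $O(1/N)$. For each such $x$, \eqref{g2} gives $\sum_{j\le N}\langle N(\theta_j-x)\rangle^{-2}\leq C_0+1$. Therefore $\Psi\ll\varepsilon$, and $|\Psi|\leq1/2$ if $\varepsilon$ is small enough.
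\end{proof}

For $\xi\in\mathcal A_1$ the function $f$ has exponential type at most $1$ and is bounded by $C_0$ on the real line. When we consider a limit of the $h_\xi$, we may therefore assume that $f$ converges locally uniformly to an entire function $f_\infty$ of exponential type, with $f_\infty(0)=1$.

\subsection*{Proof of (i)}
By Proposition \ref{good} and the pigeonhole principle, there is $W=(\kappa+1)\log N+O(\sqrt{\log N})$ such that
$$\mathcal A=\{\xi\in\mathcal A_1:\ W\leq\log|Q(0)|\leq W+1\}$$
has $\widetilde\mu(\mathcal A)\gg(\log N)^{-1/2}$. Define $V$ by $e^V=2C_0e^{W+1}/N$, and take
$$g=\frac1{2\pi}\meas\{\theta\in[0,2\pi]:|Z(\theta)|>e^V\},\qquad h_\xi(y)=N|f(y)|^2g(\xi,y/N).$$
For any rotation invariant measure, the integral of $g$ is the measure of the event $\log|Z|>V$.

By \eqref{Zup}, $Ng(\xi,y/N)\ll\langle y\rangle^{5/2}$, and $g(\xi,y/N)=0$ for $|y|\leq1$. By \eqref{Zlow}, $Ng(\xi,y/N)\gg1$ for $y_0\leq y\leq\pi N$, where $y_0$ is a constant. Every limit of the $h_\xi$ therefore vanishes on $(-1,1)$ and is $\gg|f_\infty|^2$ on $(y_0,\infty)$, so it is not entire. Proposition \ref{perturb} gives a $B$-imitation $\nu$ with
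$$\int g\,d\nu-\int g\,d\mu_N\gg\frac1N\int_{\mathcal A}|Q(0)|^2d\mu_{N-1}\gg\frac{N^{(\kappa+1)^2-1}e^{-2\kappa W}}{\sqrt{\log N}}\asymp\frac{N^{\kappa^2}e^{-2\kappa V}}{\sqrt{\log N}}.$$
The last expression is $\asymp\mathcal G_{\log N}(V)$. \qed

\subsection*{Proof of (ii)}
Take $\mathcal A=\mathcal A_1$ and $g=\frac1{2\pi}\int_0^{2\pi}|Z(\theta)|^{2\kappa}d\theta$. By \eqref{Zup},
$$g(\xi,y/N)=\frac{|Q(0)|^{2\kappa}}{2\pi N^{2\kappa+1}}\,G(y),\qquad G(y)=\int_{-\pi N}^{\pi N}d(y,s)^{2\kappa}|f(s)|^{2\kappa}ds\ll\langle y\rangle^{2\kappa}.$$
Let $h_\xi=|f|^2G$. By dominated convergence, every limit has the form $|f_\infty|^2G_\infty$, where $G_\infty=|\cdot|^{2\kappa}*u$ and $u=|f_\infty|^{2\kappa}$.

The function $f_\infty$ tends to $0$ at both ends of the real line, so by Hadamard's theorem it has a zero $s_0$. By Hurwitz's theorem and \eqref{g2}, this zero is real and simple. Since $\kappa\notin\mathbb N$, the function $u$ is not smooth at $s_0$.

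Suppose that $|f_\infty|^2G_\infty$ is entire. Then $G_\infty$ is a continuous quotient of real analytic functions, and hence smooth. Let $\chi$ be a smooth cutoff, equal to $1$ near $s_0$, whose compact support contains no other zero of $f_\infty$. The function $G_1=|\cdot|^{2\kappa}*(\chi u)$ is smooth away from $s_0$. It is also smooth near $s_0$, because $G_\infty-G_1$ is. Its derivatives of large order are integrable, so its Fourier transform decays rapidly. Away from the origin this transform is a non-zero constant times
$$\sin(\pi\kappa)\,|\tau|^{-1-2\kappa}\,\widehat{\chi u}(\tau).$$
As $\sin\pi\kappa\neq0$, the function $\chi u$ is smooth, which is a contradiction.

Proposition \ref{perturb} therefore applies, and \eqref{effect} gives
$$\int|Z|^{2\kappa}d\nu-\int|Z|^{2\kappa}d\mu_N\gg N^{-2\kappa-1}\int_{\mathcal A_1}|Q(0)|^{2\kappa+2}d\mu_{N-1}\gg N^{\kappa^2}.$$
This is the first inequality in (ii).

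For the second, let $g_0$ be the part of the integral defining $g$ where $|Z(\theta)|\leq N^\kappa$. There $|Z(\theta)|^{2\kappa}\leq N^\kappa|Z(\theta)|^{2\kappa-1}$. Since $\frac25(2\kappa-1)>1$, \eqref{Zup} and \eqref{g3} give
$$g_0(\xi,y/N)\ll e^{-\sqrt{\log N}}\,\frac{|Q(0)|^{2\kappa}}{N^{2\kappa+1}}\langle y\rangle^{2\kappa}\qquad(\xi\in\mathcal A_1).$$
By \eqref{effect} and the weighted central limit theorem for $\mu_N$,
$$\int_{|Z|\leq N^\kappa}|Z|^{2\kappa}d\nu=\int g_0\,d\mu_N+o(N^{\kappa^2})=\Big(\frac12+o(1)\Big)\int|Z|^{2\kappa}d\mu_N .$$
Together with the first inequality this proves the second, after decreasing $c$. \qed

\end{document}
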